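\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\wS{\widetilde{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\bpol{\operatorname{\mathsf{b-pol}}}
\newcommand\pol{\operatorname{\mathsf{pol}}}
\newcommand\m{\mathsf{m}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}

\title[Faithful polarizations of Borel fixed ideals]
{A short proof that Borel fixed ideals have faithful alternative polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yanagawa proved that the rule which numbers the factors of a monomial by their
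positions (so $x^2z$ becomes $x_1x_2z_3$) polarizes every Borel fixed ideal,
and does so faithfully: the depolarizing sequence is regular on the quotient
ring and on all of its Ext modules. We prove both assertions by one short
induction. The ideal is split along its first variable, and a single monomial
shows that the connecting maps in the resulting long exact sequence of Ext
vanish. No Betti numbers and no theory of sequentially Cohen--Macaulay modules
are needed.
\end{abstract}

\maketitle

\section{Introduction}
Fix a field $\kk$ and positive integers $n$ and $d$, and put
$S:=\kk[x_1,\ldots,x_n]$ and
$\wS:=\kk[\,x_{i,j}\mid 1\le i\le n,\ 1\le j\le d\,]$.
We say that $x_{i,j}$ lies in \emph{row} $i$ and \emph{column} $j$.
List the factors of a monomial $\m\in S$ in order:
\begin{equation}\label{word}
\m=x_{\alpha_1}x_{\alpha_2}\cdots x_{\alpha_e},\qquad
\alpha_1\le\alpha_2\le\cdots\le\alpha_e.
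\end{equation}
When $e\le d$, recording the position of each factor gives the squarefree
monomial
$$\bpol(\m):=x_{\alpha_1,1}\,x_{\alpha_2,2}\cdots x_{\alpha_e,e}\in\wS.$$
If the set $G(I)$ of minimal generators of a monomial ideal $I$ lies in degrees
at most $d$, then $\bpol(I)$ denotes the ideal $(\,\bpol(\m)\mid\m\in G(I)\,)$.

The main theorem of Yanagawa's paper \cite[Theorem~3.4]{Y} says that
$J:=\bpol(I)$ is a \emph{faithful polarization} of $I$ whenever $I$ is Borel
fixed. This means that
$$\Theta:=\{\,x_{i,1}-x_{i,j}\mid 1\le i\le n,\ 2\le j\le d\,\}$$
is a regular sequence on $\wS/J$, with quotient $S/I$, and is also a regular
sequence on every $\Ext^i_{\wS}(\wS/J,\wS)$. In Theorem~\ref{main} we give a
short, self-contained proof.

The construction goes back to Nagel and Reiner \cite{NR}, who treated ideals
generated in one degree. The proof in \cite{Y} enlarges $I$ one carefully chosen
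monomial at a time and computes a colon ideal at each step, which gives a pretty
clean filtration of $\wS/J$. A theorem of Herzog and Popescu \cite{HP} then
shows that $\wS/J$ is sequentially Cohen--Macaulay. Finally, the Ext
characterization of this property is used to follow the associated primes
through the successive quotients by elements of $\Theta$.

The regularity of $\Theta$ on $\wS/J$ has other proofs. Murai deduced it from a
comparison of Betti numbers (\cite[Proposition~1.9]{M}, see
\cite[Remark~4.3]{Y}), Okazaki and Yanagawa \cite{OY} from an explicit minimal
free resolution, and Fl\o ystad \cite{F}, extending \cite{FGH}, from a theorem on
letterplace ideals. These arguments do not address faithfulness, which is the
part needed for local cohomology (see \cite[\S3]{SY}). For that part we know of
no proof besides the original one.

Our proof uses only the exact sequence
$$0\longrightarrow\wS/(J:x)\xrightarrow{\ x\ }\wS/J\longrightarrow
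\wS/(J+(x))\longrightarrow0$$
for the corner variable $x=x_{1,1}$. The two outer terms are smaller instances
of the same problem. Moreover, the product of the other variables in the row of
$x$ kills the Ext modules of the left term and is a non-zero divisor on those of
the right term. So the sequence stays exact after applying any
$\Ext^i_{\wS}(-,\wS)$, and one induction handles the ring and its Ext modules
together.

Splitting a Borel fixed ideal along its first variable is an old idea. It is a
basic double link in the work of Migliore and Nagel \cite{MN}, and a vertex
splitting in the sense of Moradi and Khosh-Ahang \cite{MK}. Crupi and Ficarra
\cite[Proposition~1]{CF} establish it for all vector-spread strongly stable
ideals, and our Step~1 below is the same decomposition. Its combinatorial
counterpart is the vertex decomposition of shifted complexes \cite[\S11]{BW},
and the vanishing of connecting maps for Tor is the idea behind Betti splittings
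\cite{FHV}. What we add is the choice of induction hypothesis and the vanishing
argument for Ext.

The same induction also yields the pretty clean filtration of \cite{Y}, the mixed
polarizations constructed there, and, in Section~4, the regular sequences behind
the squarefree operation. None of this is used for Theorem~\ref{main}.

\section{Preparation}
A monomial ideal $I\subset\kk[x_r,\ldots,x_n]$ is \emph{Borel fixed} (or strongly
stable) if $(x_j/x_i)\,\m\in I$ for every monomial $\m\in I$, every $x_i$
dividing $\m$, and every $j$ with $r\le j<i$. The zero ideal and the unit ideal
are allowed, and $\kk$ has arbitrary characteristic.

We write $E^i(M):=\Ext^i_{\wS}(M,\wS)$, and we ignore degree shifts. A sequence
$\theta_1,\ldots,\theta_k$ is \emph{$M$-regular} if each $\theta_j$ acts
injectively on $M/(\theta_1,\ldots,\theta_{j-1})M$. Thus $M=0$ is allowed. (For
linear forms and a finitely generated graded module $M\ne0$, the last quotient is
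non-zero by Nakayama's lemma.) Let $\phi:\wS\to S$ be the ring map
$x_{i,j}\mapsto x_i$. Then $\Theta$ is a basis of the linear forms in $\ker\phi$.

\begin{dfn}[{\cite[Definitions~2.1 and 2.4]{Y}}]
A squarefree monomial ideal $J\subset\wS$ is a \emph{polarization} of $I\subset S$
if $\phi(J)=I$ and $\Theta$ is $\wS/J$-regular. It is \emph{faithful} if, in
addition, $\Theta$ is $E^i(\wS/J)$-regular for every $i$.
\end{dfn}

\begin{dfn}
A \emph{transversal prime} is an ideal $(x_{1,c_1},\ldots,x_{h,c_h})$ of $\wS$,
where $0\le h\le n$. Let $\cC$ be the class of $\wS$-modules having a finite
filtration whose factors are of the form $\wS/\fq$ with $\fq$ a transversal
prime. This class contains $0$ and is closed under extensions.
\end{dfn}

\begin{lem}\label{easy}
Let $M\in\cC$ have a filtration with factors $\wS/\fq_1,\ldots,\wS/\fq_t$, where
the $\fq_k$ are transversal primes.
\begin{itemize}
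\item[(1)] A sequence which is regular on every $\wS/\fq_k$ is $M$-regular.
\item[(2)] $\Theta$ is $M$-regular.
\item[(3)] If $x_{r,s}M=0$, then every product $f$ of variables $x_{r,j}$ with
$j\ne s$ acts injectively on $M$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Suppose that $0\to N'\to N\to N''\to0$ is exact and that $\theta$ acts
injectively on $N'$ and $N''$. By the snake lemma, $\theta$ acts injectively on
$N$, and the sequence stays exact modulo $\theta$. Now use induction on the
lengths of the sequence and of the filtration.

(2) The map $\phi$ sends the generators of $\fq_k$ to distinct variables. Hence
$\Theta$ remains linearly independent in the polynomial ring $\wS/\fq_k$, and so
is regular on it. Apply (1).

(3) Each $\fq_k$ contains $x_{r,s}$, and therefore no other variable of row $r$.
So $f\notin\fq_k$, and (1) applies.
\end{proof}

\section{Main Results}
We need a version of $\bpol$ that starts in column $s$, where $1\le s\le d+1$.
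For $\m$ as in \eqref{word} with $e\le d-s+1$, and for a monomial ideal $I$, put
\begin{align*}
b_s(\m)&:=x_{\alpha_1,s}\,x_{\alpha_2,s+1}\cdots x_{\alpha_e,s+e-1},\\
B_s(I)&:=(\,b_s(\m)\mid \m\in I\text{ a monomial},\ \deg\m\le d-s+1\,)\subset\wS.
\end{align*}
In particular $b_s(1)=1$. For $e\ge1$ we have
\begin{equation}\label{peel}
b_s(\m)=x_{\alpha_1,s}\cdot b_{s+1}(\m/x_{\alpha_1}).
\end{equation}
The following observation is \cite[Lemma~3.1]{Y}. We include its proof.

\begin{lem}\label{gens}
If $I\subset S$ is Borel fixed and generated in degrees at most $d$, then
$\bpol(I)=B_1(I)$.
\end{lem}

\begin{proof}
Let $\m\in I\setminus G(I)$ be as in \eqref{word}, with $e\le d$. Then
$\m/x_{\alpha_k}\in I$ for some $k$, so $\m/x_{\alpha_e}\in I$ by the Borel
property. Since $b_1(\m/x_{\alpha_e})$ divides $b_1(\m)$, the generator $b_1(\m)$
of $B_1(I)$ is redundant.
\end{proof}

\begin{prop}\label{key}
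Let $1\le r\le n+1$ and $1\le s\le d+1$. Let
$\fp=(x_{1,c_1},\ldots,x_{r-1,c_{r-1}})$ be a transversal prime, let
$I\subset\kk[x_r,\ldots,x_n]$ be Borel fixed, and set $J:=\fp+B_s(I)$. Then
$\wS/J$ and all the modules $E^i(\wS/J)$ belong to $\cC$.
\end{prop}

\begin{proof}
We use descending induction on $r+s$. If $B_s(I)=\wS$, all the modules are zero.
If $B_s(I)=0$, then $J=\fp$, and the Koszul complex shows that $E^i(\wS/\fp)$ is
$\wS/\fp$ for $i=r-1$ and zero otherwise. One of these two cases occurs whenever
$r=n+1$ or $s=d+1$.

So assume that $r\le n$, $s\le d$, $1\notin I$, and that $I$ contains a monomial
of degree at most $d-s+1$. The Borel property then gives
\begin{equation}\label{power}
x_r^{\,d-s+1}\in I.
\end{equation}

\noindent\emph{Step 1: the ring.}
Put $x:=x_{r,s}$. The ideals
$$I':=(I:x_r)\subset\kk[x_r,\ldots,x_n]\qquad\text{and}\qquad
I'':=I\cap\kk[x_{r+1},\ldots,x_n]$$
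are Borel fixed, directly from the definition. We claim that
\begin{equation}\label{split}
B_s(I)=x\,B_{s+1}(I')+B_s(I'')\qquad\text{and}\qquad
B_s(I'')\subset B_{s+1}(I').
\end{equation}
For the equality, sort the monomials of $I$ according to whether $x_r$ divides
them, and use \eqref{peel}. For the inclusion, let $\m\in I''$ be as in
\eqref{word}, with $e\le d-s+1$. Then $\m\ne1$ and
$(x_r/x_{\alpha_1})\,\m\in I$. So $\m/x_{\alpha_1}\in I'$, and
$b_s(\m)\in B_{s+1}(I')$ by \eqref{peel}.

The generators of $\fp$ involve only rows $<r$, those of $B_s(I'')$ only rows
$>r$, and those of $B_{s+1}(I')$ only columns $>s$. None of them is divisible by
$x$. Hence \eqref{split} gives
$$J':=(J:x)=\fp+B_{s+1}(I'),\qquad J'':=J+(x)=\bigl(\fp+(x)\bigr)+B_s(I'').$$
The induction hypothesis applies to $J'$ with the pair $(r,s+1)$, and to $J''$
with the pair $(r+1,s)$. The exact sequence
\begin{equation}\label{ses}
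0\longrightarrow\wS/J'\xrightarrow{\ x\ }\wS/J\longrightarrow\wS/J''
\longrightarrow0
\end{equation}
now shows that $\wS/J\in\cC$.

\smallskip
\noindent\emph{Step 2: the Ext modules.}
Consider a connecting map $\delta:E^i(\wS/J')\to E^{i+1}(\wS/J'')$ of
\eqref{ses}. By \eqref{power}, the monomial
$$f:=x_{r,s+1}\cdots x_{r,d}=b_{s+1}(x_r^{\,d-s})$$
lies in $J'$ (here $f=1$ if $s=d$), so it kills the source of $\delta$. The
target belongs to $\cC$ and is killed by $x\in J''$, so $f$ acts injectively on
it by Lemma~\ref{easy}(3). Therefore $\delta=0$. Thus
\begin{equation}\label{extses}
0\longrightarrow E^i(\wS/J'')\longrightarrow E^i(\wS/J)\longrightarrow
E^i(\wS/J')\longrightarrow0
\end{equation}
is exact for every $i$, and $E^i(\wS/J)\in\cC$.
\end{proof}

\begin{thm}[{Yanagawa, \cite[Theorem~3.4]{Y}}]\label{main}
For every Borel fixed ideal $I\subset S$ generated in degrees at most $d$, the
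ideal $J:=\bpol(I)$ is a faithful polarization of $I$.
\end{thm}

\begin{proof}
By construction, $J$ is squarefree and $\phi(J)=I$. By Lemma~\ref{gens} and
Proposition~\ref{key} with $r=s=1$, the modules $\wS/J$ and $E^i(\wS/J)$ belong
to $\cC$. By Lemma~\ref{easy}(2), $\Theta$ is regular on each of them.
\end{proof}

\begin{exmp}
Take $I=(x^2,xy,xz,y^2,yz)\subset\kk[x,y,z]$ and $d=2$, as in
\cite[Example~2.3]{Y}, so that $J=(x_1x_2,x_1y_2,x_1z_2,y_1y_2,y_1z_2)$.
Splitting along $x_1$ gives $J'=(x_2,y_2,z_2)$ and $J''=(x_1,y_1y_2,y_1z_2)$,
with $f=x_2$. Splitting $J''$ along $y_1$ gives $(x_1,y_2,z_2)$ and $(x_1,y_1)$.
Hence $E^2(\wS/J)\cong\wS/(x_1,y_1)$, the module $E^3(\wS/J)$ has a filtration
with factors $\wS/(x_1,y_2,z_2)$ and $\wS/(x_2,y_2,z_2)$, and the other
$E^i(\wS/J)$ vanish.
\end{exmp}

The filtration on which the original proof rests can be read off afterwards.
Recall that a prime filtration with factors $\wS/\fq_1,\ldots,\wS/\fq_t$, listed
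from the bottom, is \emph{pretty clean} if $k<l$ and $\fq_k\subset\fq_l$ force
$\fq_k=\fq_l$ (\cite{HP}).

\begin{cor}[{cf.\ \cite[Theorem~3.2 and Remark~3.3]{Y}}]\label{clean}
For $J$ as in Theorem~\ref{main}, there are transversal primes
$\fq_1,\ldots,\fq_t$ with the following properties.
\begin{itemize}
\item[(1)] $\wS/J$ has a filtration with factors $\wS/\fq_1,\ldots,\wS/\fq_t$,
and $E^i(\wS/J)$ has one whose factors are the $\wS/\fq_k$ with $\fq_k$ of
height $i$.
\item[(2)] $\fq_k\not\subset\fq_l$ whenever $k\ne l$.
\item[(3)] Each $\fq_k=(x_{1,c_1},\ldots,x_{h,c_h})$ satisfies
$c_1\le\cdots\le c_h$.
\end{itemize}
In particular, $\wS/J$ has a pretty clean filtration and is sequentially
Cohen--Macaulay.
\end{cor}

\begin{proof}
Follow the induction in Proposition~\ref{key}. Attach the empty list to $\wS$,
the one-term list to $\fp$, and to any other $J$ the list of $J'$ followed by
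that of $J''$. Then (1) follows from \eqref{ses} and \eqref{extses}. A prime in
the list of $J'$ contains $f$, hence some $x_{r,j}$ with $j>s$, while a prime in
the list of $J''$ contains $x_{r,s}$. Each has only one variable in row $r$, so
neither contains the other. This gives (2). For (3), note that the generator
added to $\fp$ at the stage $(r,s)$ is $x_{r,s}$, and that $s$ never decreases.

By (2) the filtration is pretty clean. By (1) each non-zero $E^i(\wS/J)$ is
Cohen--Macaulay of codimension $i$, and this condition characterizes
sequentially Cohen--Macaulay modules \cite[III, Theorem~2.11]{St}.
\end{proof}

The argument also covers mixtures of $\bpol$ with the standard polarization
$\pol(\prod_i x_i^{a_i}):=\prod_i x_{i,1}\cdots x_{i,a_i}$. Fix
$A\subset\{1,\ldots,n\}$. Factor each monomial as $\m=\m_A\m_{-A}$, where $\m_A$
collects the variables with index in $A$, and put
$\bpol_A(\m):=\bpol(\m_A)\pol(\m_{-A})$.

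\begin{thm}[{cf.\ \cite[Theorem~3.5]{Y}}]\label{mixed}
For $I$ as in Theorem~\ref{main}, the ideal $J:=(\,\bpol_A(\m)\mid\m\in G(I)\,)$
is a faithful polarization of $I$, and $\wS/J$ has a pretty clean filtration.
\end{thm}

\begin{proof}
Write $b:=\bpol_A$. For $1\le r\le n+1$ and a monomial $u\in S$ of degree at most
$d$ with no variable of index $>r$, let $K(u,r)$ be generated by the monomials
$b(uv)/b(u)$, where $v\in\kk[x_r,\ldots,x_n]$ is a monomial, $uv\in I$ and
$\deg(uv)\le d$. The proof of Lemma~\ref{gens} gives $K(1,1)=J$. We repeat the
proof of Proposition~\ref{key} for $\fp+K(u,r)$, by descending induction on
$r+\deg u$.

Suppose that $K(u,r)\ne0,\wS$, so that $r\le n$, $\deg u<d$ and $u\notin I$. Then
$x:=b(ux_r)/b(u)$ is a variable of row $r$, and
$$K(u,r)=x\,K(ux_r,r)+K(u,r+1).$$
No generator of $K(ux_r,r)$ or $K(u,r+1)$ is divisible by $x$. The monomial
$f:=b(ux_r^{\,d-\deg u})/b(ux_r)$ lies in $K(ux_r,r)$ by the Borel property, and
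it is a product of variables of row $r$ other than $x$.

It remains to check that $K(u,r+1)\subset K(ux_r,r)$. Let $b(uv)/b(u)$ be a
generator of $K(u,r+1)$. It equals $b_s(v_A)\pol(v_{-A})$ with $s=1+\deg u_A$,
and $v\ne1$. Let $x_k$ be the first variable of $v_A$ if $r\in A$ and $v_A\ne1$,
and the last variable of $v$ otherwise. Put $w:=v/x_k$. Then $ux_rw\in I$, and
$b(ux_rw)/b(ux_r)=b_{s'}(w_A)\pol(w_{-A})$, where $s'=s+1$ if $r\in A$ and $s'=s$
if not. By the choice of $x_k$, this monomial divides $b_s(v_A)\pol(v_{-A})$.

With these $x$ and $f$, the proofs of Proposition~\ref{key}, Theorem~\ref{main}
and Corollary~\ref{clean}(1),~(2) go through unchanged.
\end{proof}

\section{Application to squarefree operation}
Let $0=a_0\le a_1\le a_2\le\cdots$ be integers, put
$T:=\kk[x_1,\ldots,x_{n+a_{d-1}}]$, and define $\psi:\wS\to T$ by
$\psi(x_{i,j})=x_{i+a_{j-1}}$. For $I$ and $J=\bpol(I)$ as in
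Theorem~\ref{main}, the ideal $I^{\sigma(a)}:=\psi(J)T$ is the one studied by
Murai \cite{M}. The choice $a_j=j$ gives the squarefree operation of Aramova,
Herzog and Hibi \cite{AHH}. Let $\Theta_a$ be a basis of the linear forms in
$\ker\psi$.

\begin{cor}[{cf.\ \cite[\S4]{Y} and \cite[Proposition~1.9]{M}}]
The sequence $\Theta_a$ is regular on $\wS/J$ and on every $E^i(\wS/J)$.
Consequently $I$ and $I^{\sigma(a)}$ have the same graded Betti numbers.
\end{cor}

\begin{proof}
Let $\fq=(x_{1,c_1},\ldots,x_{h,c_h})$ be one of the primes in
Corollary~\ref{clean}. Since $c_1\le\cdots\le c_h$, the numbers $i+a_{c_i-1}$
increase strictly with $i$. So $\psi$ sends the generators of $\fq$ to distinct
variables, and $\Theta_a$ is $\wS/\fq$-regular, as in Lemma~\ref{easy}(2). The
first assertion now follows from Corollary~\ref{clean}(1) and
Lemma~\ref{easy}(1).

Graded Betti numbers are unchanged on factoring out linear forms that are regular
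on both the ring and the module, and on adjoining variables. Since $T$ is a
polynomial ring over $\psi(\wS)\cong\wS/(\Theta_a)$, both $I$ and $I^{\sigma(a)}$
have the graded Betti numbers of $J$.
\end{proof}

\end{document}
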